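# Neutrino mixing from flavor-diagonal corrections: degenerate masses with CP phases and to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three Majorana neutrinos with a common tree-level mass can receive their mass splittings from quantum corrections. For the measured value of $\theta_{13}$, such corrections were found to require explicit flavor violation, assuming CP conservation and small corrections. We drop both assumptions and solve the flavor-diagonal problem in closed form, for the one-loop formula and for its resummation. Two real flavor-diagonal corrections suffice to reproduce all three angles and both splittings. Over the $3\sigma$ ranges of the present data there are exactly two classes of solutions. The first is quasi-degenerate and includes arbitrarily small corrections. It requires $|\cos\delta|\le1.2\,|\cos2\theta_{23}|$, a lightest mass $m_0>46$ meV, and $m_{\beta\beta}\ge0.98\,m_0$. The second needs large resummed corrections and has normal ordering, $m_0<12$ meV and $m_{\beta\beta}<3.2$ meV. It exists if and only if an explicit inequality holds, and it contains the current best-fit point with $\sum m_\nu=67$ meV.

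PACS: 14.60.Pq, 12.60.Jv

## 1 Introduction

The absolute scale of neutrino masses is known only through limits. Tritium decay gives $m_\beta<0.45$ eV [1]. Neutrinoless double beta decay gives $m_{\beta\beta}<0.028$–$0.122$ eV, depending on the nuclear matrix element [2]. In $\Lambda$CDM, cosmological and oscillation data together restrict the lightest mass to $m_0<0.023$ eV [3].

The splittings and angles are measured much better. All bounds in this paper hold in the region

$$
\begin{gathered}
0.287\le s_{12}^2\le0.322,\qquad 0.0206\le s_{13}^2\le0.0241,\qquad 0.41\le s_{23}^2\le0.59,\\
7.2\le\frac{\Delta m_{21}^2}{10^{-5}\,\mathrm{eV}^2}\le7.7,\qquad
2.38\le\frac{\Delta_\pm}{10^{-3}\,\mathrm{eV}^2}\le2.60 .
\end{gathered}\tag{1.1}
$$

Here $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, and $\Delta_+$ ($\Delta_-$) is the larger (smaller) of $|\Delta m^2_{31}|$ and $|\Delta m^2_{32}|$. This region contains the $3\sigma$ ranges of NuFit 7.0 (variant ATM-IC23) for both orderings [4]. We leave $m_0$ and the Dirac phase $\delta$ free, and write $r=\Delta m_{21}^2/\Delta m_{31}^2$, so that $|r|<0.0324$.

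In the charged-lepton mass basis, the Majorana mass matrix is diagonalized by $U^TMU=\bar m=\mathrm{diag}(m_1,m_2,m_3)$, with all phases kept in $U$. We abbreviate

$$
c=c_{12},\quad s=s_{12},\quad p=s_{13}^2,\quad C=\cos2\theta_{23},\quad q=s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta .
$$

In the standard parametrization the moduli $P_{\alpha i}=|U_{\alpha i}|^2$ are

$$
\begin{aligned}
p_i\equiv P_{ei}&=\big(c^2(1-p),\ s^2(1-p),\ p\big),\\
P_{\tau i}&=\big(s^2s_{23}^2+c^2c_{23}^2p-\tfrac q2,\ \ c^2s_{23}^2+s^2c_{23}^2p+\tfrac q2,\ \ (1-p)c_{23}^2\big).
\end{aligned}\tag{1.2}
$$

The muon row follows from $s_{23}\leftrightarrow c_{23}$ and $q\to-q$. The differences $a_i=P_{\tau i}-P_{\mu i}$ sum to zero and determine $\theta_{23}$ and $\cos\delta$ through

$$
a_3=(1-p)C,\qquad q=pC\cos2\theta_{12}-(c^2a_1-s^2a_2).\tag{1.3}
$$

If the tree-level masses are equal, the mass matrix is $M^{(0)}=mS$ with $S$ symmetric and unitary. Up to rephasing, $S$ contains two angles and one phase [5]. Quantum corrections to such a spectrum have been studied extensively [6–9]. The $\tau$ Yukawa coupling alone cannot produce the observed pattern [10], whereas flavor-diagonal slepton thresholds were a candidate before $\theta_{13}$ was measured [11].

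The closest earlier work is that of Hollik [12]. He showed that flavor-violating corrections reproduce the data, and concluded that flavor-diagonal ones do not. That conclusion was derived for small corrections and $\delta=0$, and the CP-violating case was left aside. Phases have been included for a degenerate pair [13], for flavor-violating corrections [14], and for perturbations not tied to the form of a loop correction [15]. We know of no solution of the flavor-diagonal problem with general phases.

We give that solution here and show that the corrections need not violate flavor. Section 2 derives necessary and sufficient conditions and classifies their solutions. Section 3 gives two explicit examples and a supersymmetric setting for them. The estimates are collected in the appendices.

## 2 The effect of flavor-diagonal corrections

One-loop corrections give $M=M^{(0)}+M^{(0)}I+IM^{(0)}$ [8, 9, 12]. Wave-function renormalization exponentiates this to $M=e^IM^{(0)}e^I$ [6, 7]. For real $I=\mathrm{diag}(I_e,I_\mu,I_\tau)$, the linear (L) and resummed (R) forms are

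$$
\begin{aligned}
\text{(L)}\quad M_{\alpha\beta}&=\tfrac12(x_\alpha+x_\beta)\,S_{\alpha\beta}, & x_\alpha&=m(1+2I_\alpha),\\
\text{(R)}\quad M_{\alpha\beta}&=\sqrt{x_\alpha x_\beta}\;S_{\alpha\beta}, & x_\alpha&=m\,e^{2I_\alpha}.
\end{aligned}\tag{2.1}
$$

They agree at first order in $I$. We assume $x_\alpha>0$ and treat each form exactly. One $I_\alpha$ can be absorbed in $m$, which leaves two independent corrections. Together with $m$ and $S$, there are six parameters for nine observables.

**Conditions on masses and mixing.** Write $X=\mathrm{diag}(x_\alpha)$, $W=U^\dagger XU$ and $\langle f\rangle_i=\sum_\alpha P_{\alpha i}f(x_\alpha)$. Given positive masses, the angles and $\delta$, suitable Majorana phases and a matrix $S$ exist *if and only if*

$$
\text{(L)}\qquad \langle x\rangle_i=m_i\ \ (i=1,2,3),\qquad\det(W-\bar m)=0,\tag{2.2}
$$

$$
\text{(R)}\qquad \langle x\rangle_i=m_i^2\langle 1/x\rangle_i\ \ (i=1,2,3),\qquad x_ex_\mu x_\tau=m_1m_2m_3 .\tag{2.3}
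$$

To prove this, note that the Majorana phases act on $W$ by rephasing. A Hermitian $3\times3$ matrix $A$ with zero diagonal has $\det A=2\,\mathrm{Re}(A_{12}A_{23}A_{31})$. It can therefore be rephased to a purely imaginary matrix precisely when $\det A=0$.

In case (L), $S^\dagger M=\frac12(S^\dagger XS+X)$ is positive definite. Hence $S$ is the unitary polar factor of $M$, namely $S=U^*U^\dagger$. With this $S$, Eq. (2.1) is equivalent to $\mathrm{Re}\,W=\bar m$, the condition familiar from degenerate perturbation theory [7, 9]. Taking $A=W-\bar m$ gives Eq. (2.2).

In case (R), the symmetric matrix $S=X^{-1/2}MX^{-1/2}$ is unitary if and only if $MX^{-1}M^\dagger=X$. In terms of the positive matrix $Z=\bar m^{-1/2}W\bar m^{-1/2}$, this reads $Z^*=Z^{-1}$. Thus $Z$ is complex orthogonal, like the matrix of Casas and Ibarra [16]. The diagonal and the determinant of this relation give Eq. (2.3).

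Conversely, Eq. (2.3) says that $\det Z=1$ and that $Z$ and $Z^{-1}$ have the same diagonal. The eigenvalues of $Z$ then have the form $(k,1,1/k)$. So $A=Z-Z^{-1}$ has zero diagonal and zero determinant, and we can rephase it to be imaginary. This gives $Z-Z^{-1}=(Z^*)^{-1}-Z^*$. Since $z\mapsto z-1/z$ is injective for $z>0$, it follows that $Z=(Z^*)^{-1}$. This completes the proof.

**The solution in closed form.** Let $t=(x_\tau-x_\mu)/(x_\tau+x_\mu)$, let $(i,j,k)$ be a permutation of $(1,2,3)$, and define

| | (L) | (R) |
|---|---|---|
| $\sigma$ | $(x_\mu+x_\tau)/2$ | $\sqrt{x_\mu x_\tau}$ |
| $u_i$ | $m_i/\sigma-1$ | $\ln(m_i/\sigma)$ |
| $\xi$ | $x_e/\sigma-1$ | $\ln(x_e/\sigma)$ |
| $\zeta$ | $t$ | $\operatorname{artanh}t$ |
| $v_i$ | $u_i$ | $\tanh u_i$ |
| $\omega$ | $t^2/2$ | $\cosh\zeta-1$ |
| $\epsilon_i$ | $(u_j^2+u_k^2-u_i^2)/2$ | $\cosh u_j\cosh u_k/\cosh u_i-1$ |
| $\ell_i$ | $1$ | $(1+\epsilon_i)/(1+\omega)$ |

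In these variables $(x_e,x_\mu,x_\tau)$ becomes $\xi_\alpha=(\xi,-\zeta,\zeta)$. With $g_i=v_j+v_k$, both sets of conditions take the same form:

$$
\xi=u_1+u_2+u_3,\tag{2.4}
$$

$$
a_i\,t=(1-p_i)v_i-p_i\ell_ig_i,\tag{2.5}
$$

$$
\sum_ip_ig_i(\omega-\epsilon_i)=0.\tag{2.6}
$$

In case (R), Eq. (2.4) is the product condition. The other three conditions read $\sum_\alpha P_{\alpha i}\sinh(\xi_\alpha-u_i)=0$, and the addition theorem turns them into Eq. (2.5). Summing over $i$, with $\sum(1-p_i)v_i=\sum p_ig_i$, gives Eq. (2.6).

In case (L), $\langle x\rangle_i=m_i$ reads $p_i\xi+a_it=u_i$, which gives Eqs. (2.4) and (2.5). Now put $Y=\mathrm{diag}(\xi_\alpha)$ and $h=U\mathrm{diag}(u_i)U^\dagger$. The determinant condition becomes Eq. (2.6), because

$$
\begin{aligned}
\det(Y-h)&=\det Y-\mathrm{tr}(h\,\mathrm{adj}\,Y)+\mathrm{tr}(Y\mathrm{adj}\,h)-\det h\\
&=-\xi t^2+\sum_iu_i\,(p_it^2+\xi u_i-p_i\xi^2)+2u_1u_2u_3=-2\sum_ip_ig_i(\omega-\epsilon_i).
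\end{aligned}
$$

These equations can be solved in sequence. Given the masses, $\theta_{12}$, $\theta_{13}$ and a value of $x_e$, Eq. (2.4) fixes $\sigma$. Equation (2.6) is linear in $\omega$ and generically fixes $|t|$. Equations (2.5) and (1.3) then give $\theta_{23}$ and $\cos\delta$.

**The position of $x_e$.** The proof above shows that $W-\bar m$ has at most one positive and at most one negative eigenvalue. In case (L) it is traceless and singular, and in case (R) it is congruent to $Z-1$. If two of the $x_\alpha$ exceeded the largest mass $m_{\max}$, then $W-\bar m$ would be positive on a plane. Hence *at most one $x_\alpha$ lies above $m_{\max}$, and likewise at most one lies below $m_0$.*

Let $F_i(x)=x-m_i$ in case (L) and $F_i(x)=x-m_i^2/x$ in case (R). Then $\langle F_i\rangle_k$ equals $m_k-m_i$ or $(m_k^2-m_i^2)\langle1/x\rangle_k$, respectively. Eliminating $F_i(x_e)$ by means of $\langle F_i\rangle_i=0$ gives

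$$
p_i\langle F_i\rangle_k=\sum_{\alpha=\mu,\tau}D^\alpha_{ik}F_i(x_\alpha),\qquad D^\alpha_{ik}=p_iP_{\alpha k}-p_kP_{\alpha i}.\tag{2.7}
$$

Appendix B shows that, for every $\delta$,

$$
D^\alpha_{12},\ D^\alpha_{13},\ D^\alpha_{23}>0,\qquad\kappa\equiv\min_{\alpha=\mu,\tau}\frac{D^\alpha_{12}}{D^\alpha_{13}}>0.186 .\tag{2.8}
$$

Suppose that $x_e>m_{\max}$, and let $i$ label the heaviest state. Then $F_i(x_\mu)$ and $F_i(x_\tau)$ are nonpositive and not both zero. If $i\ne1$, Eq. (2.7) with $k=1$ gives $m_1>m_i$, which is absurd. If $i=1$, we contradict $\Delta m_{21}^2>0$. Only two scenarios remain.

**The quasi-degenerate scenario: $m_0\le x_e\le m_{\max}$.** Equations (2.4)–(2.6) are invariant under a joint sign change of $u_i$, $\xi$ and $t$. For either ordering we may therefore take $u_3>u_+>u_-$, where $u_\pm$ are $u_1$ and $u_2$ in order of size. The condition $u_-\le\xi\le u_3$ becomes

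$$
u_++u_3\ge0,\qquad u_++u_-\le0 .
$$

Let $m_n$ be whichever of $m_1,m_2$ is closer to $m_3$. The first inequality gives $v_3\ge|m_3-m_n|/(m_3+m_n)$ in both (L) and (R). The second gives $g_3\le0$. Equation (2.5) for $i=3$ then yields

$$
Ct\ \ge\ v_3\ \ge\ b\equiv\frac{|m_3-m_n|}{m_3+m_n}.\tag{2.9}
$$

Since $|t|<1$, the angle $\theta_{23}$ cannot be maximal, and $v_3<0.18$. Appendix A deduces that *every* solution of this type satisfies

$$
m_0>46\ \mathrm{meV},\qquad|\cos\delta|\le1.2\,|\cos2\theta_{23}|,\qquad m_{\beta\beta}\ge0.98\,m_0 .\tag{2.10}
$$

In particular, $\delta$ lies within $13^\circ$ of $\pm90^\circ$.

Appendix A also proves existence. *For all data in (1.1) with $C\neq0$, and every $m_0$ with $m_0^2\ge0.6\,\Delta_+/|C|$, both (L) and (R) have a solution for a suitable $\delta$.* It obeys $|t|\le0.53\,\Delta_+/(|C|m_0^2)$, so the corrections tend to zero as $m_0$ grows.

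For small corrections, the leading terms in $s_{13}^2$, $r$ and $C$ are

$$
I_\tau-I_\mu\simeq\frac{\Delta m_{31}^2}{4m_0^2\cos2\theta_{23}},\qquad
\cos\delta\simeq\cot2\theta_{23}\left(4s_{13}\cot2\theta_{12}+\frac{r\sin2\theta_{12}}{s_{13}}\right).\tag{2.11}
$$

The bracket is about $0.44$ for normal and $0.07$ for inverted ordering. This expansion is not used in any proof.

In the opposite limit, $|t|\to1$ in case (R), two entries of $M$ vanish. One obtains the textures $B_3$ and $B_4$ of Ref. [17], for which Grimus and Ludl found nearly maximal CP violation [18]. Equation (2.10) shows that this property persists when no entry vanishes.

**The hierarchical scenario: $x_e<m_0$.** Let $i$ label the lightest state. Now $F_i(x_\mu)$ and $F_i(x_\tau)$ are nonnegative and not both zero. For $i\neq1$, Eq. (2.7) would give $m_1<m_i$. Hence the ordering is normal, and

$$
\frac{\langle F_1\rangle_2}{\langle F_1\rangle_3}\ge\kappa>0.186 .\tag{2.12}
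$$

In case (L) the left side is $(m_2-m_1)/(m_3-m_1)\le\sqrt r<0.18$, so there is no solution. Together with Eq. (2.10), this proves the no-go statement of Ref. [12] for all $I_\alpha>-\frac12$. It also extends that statement to every $\delta$ outside two narrow windows.

In case (R), Eq. (2.12) and $D^\alpha_{23}>0$ give

$$
r\ \ge\ \kappa\,\frac{\langle1/x\rangle_3}{\langle1/x\rangle_2}\ >\ r_*\equiv\kappa\,\frac{p_3}{p_2}.\tag{2.13}
$$

Appendix B turns the first inequality into

$$
m_1<12\ \mathrm{meV},\qquad m_{\beta\beta}\le x_e<3.2\ \mathrm{meV},\qquad\frac{x_e}{x_\mu}+\frac{x_e}{x_\tau}<0.112 .\tag{2.14}
$$

*For normal ordering, the condition $r>r_*$ is also sufficient.* To see this, let the minimum in $\kappa$ occur for $\alpha=\tau$; otherwise exchange $\mu$ and $\tau$. Fix $P$, set $x_\mu=1$ and $x_\tau=k>1$, and define the masses by $m_i^2=\langle x\rangle_i/\langle1/x\rangle_i$. The remaining condition in Eq. (2.3) is $\Phi=0$, where

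$$
\Phi=x_ex_\mu x_\tau\prod_i\langle x\rangle_i-\prod_i\big(x_ex_\mu x_\tau\langle1/x\rangle_i\big).
$$

This is a quartic in $x_e$ with positive leading coefficient and negative constant term. When two of the variables equal $y$ and the third is $x_\alpha$, direct expansion gives

$$
\Phi=y^2(x_\alpha-y)^3(x_\alpha+y)\prod_iP_{\alpha i}.\tag{2.15}
$$

Thus $\Phi>0$ at $x_e=1$ and $\Phi<0$ at $x_e=k$. There is one simple root in each of $(-\infty,0)$, $(0,1)$, $(1,k)$ and $(k,\infty)$.

The root in $(0,1)$ depends continuously on $k$. As the smallest $x_\alpha$, it lies below all three masses. The argument leading to Eq. (2.13) used only the mixing parameters, so it applies to the resulting ratio $r(k)$. We examine both ends of the range of $k$.

- As $k\to1$, Eq. (2.15) forces $x_e\to1$. Equation (2.13) then gives $\liminf r(k)\ge\kappa>0.186$.
- As $k\to\infty$ with $x_e=z/k$, one has $\Phi/k^3\to z\prod P_{\tau i}-\prod p_i$. The root has a finite positive limit in $z$, and $m_i^2\to zP_{\tau i}/p_i$. Hence $r(k)\to r_*$.

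The measured $r$ is therefore attained at some finite $k$. A common rescaling of the $x_\alpha$ then fixes $\Delta m_{21}^2$, which proves sufficiency. The boundary $r=r_*$ is the relation obeyed by the textures $A_1$ and $A_2$ of Ref. [17].

## 3 Two examples and a supersymmetric origin of the corrections

We take the normal-ordering best fit of Ref. [4]:

$$
s_{12}^2=0.3039,\quad s_{13}^2=0.0224,\quad\Delta m_{21}^2=7.451\times10^{-5}\,\mathrm{eV}^2,\quad\Delta m_{31}^2=2.514\times10^{-3}\,\mathrm{eV}^2 .
$$

The table lists one solution of each type, with masses in meV. Both can be checked by substitution into Eq. (2.2) or (2.3).

| | $m_1$ | $x_e$ | $x_\mu$ | $x_\tau$ | $s_{23}^2$ | $\cos\delta$ | $\sum m_\nu$ |
|---|---|---|---|---|---|---|---|
| quasi-degenerate, (L) | 350 | 350.11167 | 370.469 | 333.099 | 0.550 | −0.042 | 1054 |
| hierarchical, (R) | 6.12 | 0.081 | 27.88 | 1449 | 0.480 | −0.891 | 67.2 |

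The first row uses the formula and one of the mass scales of Ref. [12]. It has $I=\mathrm{diag}(0,\,0.029,\,-0.024)$ and $\delta\simeq268^\circ$, and all six oscillation parameters lie within their $3\sigma$ ranges. Oscillation data therefore allow percent-level flavor-diagonal corrections.

Double beta decay does not allow them. If all $|I_\alpha|\le0.09$, then Eq. (2.14) rules out the hierarchical scenario, and $|t|\le0.18$. Equation (2.9) gives $b\le0.0324$ and hence $m_0>0.13$ eV. Equation (2.10) then gives $m_{\beta\beta}>0.127$ eV, above the weakest limit of Ref. [2]. For the standard decay mechanism, this excludes such corrections for all values of the CP phases.

The cosmological limit excludes small corrections of any flavor structure, including those of Ref. [12]. The one-loop formula implies $m_{\max}/m_0\le(1+2\|I\|)/(1-2\|I\|)$ in the operator norm, so $m_0<0.023$ eV requires $\|I\|>0.2$. The same limit excludes our whole quasi-degenerate scenario.

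The second row satisfies all three limits quoted in the introduction. It also reproduces the best-fit values $s_{23}^2=0.480$ and $\delta=207^\circ$. At the best-fit angles and splittings, $r>r_*$ is equivalent to

$$
\cos\delta<-0.74,\qquad\text{that is,}\qquad138^\circ\lesssim\delta\lesssim222^\circ .\tag{3.1}
$$

Form (R) arises in the supersymmetric seesaw. Consider the superpotential

$$
\mathcal W\supset y_\nu V_{\alpha k}\,H_uL_\alpha N_k+\tfrac12M_RN_kN_k+y_\alpha H_dL_\alpha E_\alpha+\lambda_\alpha L_\alpha\Phi_\alpha\Phi'_\alpha ,\tag{3.2}
$$

with $V$ unitary at the scale $M_R$. The first two terms are the flavor-blind neutrino sector of Ref. [12], written in the basis that diagonalizes a general complex charged-lepton Yukawa matrix. They give $S\propto VV^T$, which can be any symmetric unitary matrix. The fields $\Phi_\alpha$ and $\Phi'_\alpha$ are vector-like, with charges chosen so that the last term conserves each lepton number.

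Below $M_R$ the wave-function factors $Z_\alpha$ are then diagonal. By the non-renormalization theorem, form (R) holds to all orders with $x_\alpha\propto1/Z_\alpha$, up to supersymmetry-breaking thresholds. At one loop,

$$
I_\alpha=\text{const}-\frac1{16\pi^2}\int d\ln\mu\,\big(n|\lambda_\alpha|^2+y_\alpha^2\big),\tag{3.3}
$$

where $n$ counts the components in the loop.

For a logarithm of 25, corrections as large as those in the first row need $n|\lambda_\alpha|^2\lesssim0.35$. The second row needs an average $n|\lambda_e|^2/8\pi^2\approx0.4$, where the one-loop estimate is unreliable. It calls for strong, nearly conformal dynamics of the kind proposed by Nelson and Strassler [19]. The required order $Z_e\gg Z_\mu\gg Z_\tau$ is the one their mechanism uses for the charged-lepton hierarchy. We have not constructed such a sector.

## 4 Conclusions

Flavor-diagonal corrections can turn exactly degenerate tree-level masses into the observed splittings and mixing. We have given necessary and sufficient conditions for this, solved them in closed form, and classified the solutions over the $3\sigma$ region for all masses and phases.

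At one loop, the no-go result of Ref. [12] holds unless CP violation is nearly maximal. Near $\delta=\pm90^\circ$ solutions exist, and those with small corrections are excluded by the absolute mass limits. After resummation a second, hierarchical class appears, which contains the present best fit and is compatible with those limits. Both classes would be ruled out by a lightest mass between 12 and 46 meV, or by $m_{\beta\beta}$ between 3.2 and 45 meV.

The tree-level matrix $S$ remains an input. In the hierarchical example it must be special, with $|S_{\tau\tau}|\le m_3/x_\tau\approx0.035$. Corrections that are not of the form (2.1), such as those from flavored gauge bosons [20], are outside our classification.

## Appendix A: Estimates for the quasi-degenerate scenario

**Sizes of the variables.** We have $b=\Delta_-/(m_3+m_n)^2\le v_3\le0.18$. The smaller of $m_3$ and $m_n$ therefore exceeds $0.047$ eV, and $m_0>0.046$ eV. For normal ordering it also follows that $m_3^2/m_2^2<2.08$ and $m_2^2/m_1^2<1.037$.

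In case (R) we use $2\frac{A-B}{A+B}\le\ln\frac AB\le\frac{A-B}B$ for $A>B$. In case (L) we factorize the differences of squares. Both give

$$
\frac{u_+-u_-}{u_3-u_+}\le\frac{\Delta m_{21}^2}{\Delta_-}\max\Big\{1,\frac{m_3^2+m_n^2}{2m_1^2}\Big\}<0.052 .
$$

Since $u_3-u_+\le2u_3$ and $u_3\le1.012\,v_3$, we obtain, with $\hat v=\max|v_i|$,

$$
\hat v\le1.104\,v_3,\quad|\xi|\le1.12\,v_3,\quad|v_2-v_1|\le0.106\,v_3,\quad|\epsilon_i|\le\frac{\hat v^2}{1-\hat v^2}\le1.27\,v_3^2 .\tag{A.1}
$$

These bounds use only $m_0\le x_e\le m_{\max}$ and $v_3\le0.18$.

**The Dirac phase.** Equation (2.9) gives $\omega\ge t^2/2\ge15.4\,v_3^2$. Hence $|\epsilon_i|\le0.083\,\omega$ and $0<\ell_i\le1$. The normalized weights $w_i\propto p_i(\omega-\epsilon_i)$ are positive, with $w_3<0.029$.

Equation (2.6) says $\sum w_ig_i=0$. Since $g_i-g_k=v_k-v_i$, this gives

$$
g_i=\sum_kw_k(v_k-v_i),\qquad|g_1|,|g_2|\le(0.106+0.029\times2.104)\,v_3<0.17\,v_3 .\tag{A.2}
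$$

From Eq. (2.5),

$$
t\,(c^2a_1-s^2a_2)=-c^2s^2(v_2-v_1)+p\,(c^4v_1-s^4v_2)-(1-p)(c^4\ell_1g_1-s^4\ell_2g_2).\tag{A.3}
$$

We insert this in Eq. (1.3), and use $v_3/|t|\le|C|$, $\cos2\theta_{12}\le0.426$, $c^2s^2\le0.219$ and $c^4+s^4\le0.591$:

$$
\frac{|q|}{|C|}\le0.0241\times0.426+0.219\times0.106+0.591\,(0.0241\times1.104+0.17)<0.15 .
$$

Because $s_{13}\sin2\theta_{12}\sin2\theta_{23}>0.127$, it follows that $|\cos\delta|\le1.2\,|C|$.

The expansion (2.11) follows from Eqs. (A.2) and (A.3) on setting $w_i\simeq p_i$, $\ell_i\simeq1$, $v_{1,2}\simeq-v_3$, $v_2-v_1\simeq2rv_3$ and $t\simeq v_3/C$.

**Double beta decay.** In both cases $m_{\beta\beta}=x_e|S_{ee}|$. Moreover,

$$
\sum_ip_i\,f(\xi-u_i)^2=\sum_\alpha|S_{\alpha e}|^2f\Big(\frac{\xi_\alpha-\xi}2\Big)^2,\tag{A.4}
$$

with $f(z)=z$ for (L) and $f(z)=\sinh z$ for (R). For (L), this is the squared norm of the first column of $U\bar mU^\dagger-x_e=\frac12(S^\dagger XS+X)-x_e$. For (R), evaluate $(M^\dagger M)_{ee}/x_e^2+x_e^2\,[(M^\dagger M)^{-1}]_{ee}-2$ once in the mass basis and once from Eq. (2.1).

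Now $|f(\xi-u_i)|\le|g_i|/(1-\hat v^2)$ and $|g_3|\le2.104\,v_3$. The left side of Eq. (A.4) is therefore at most $0.15\,v_3^2$. Since $|\zeta|\ge5.55\,v_3$, the right side is at least $4.9\,v_3^2\,(1-|S_{ee}|^2)$. Hence $|S_{ee}|>0.98$, and $x_e\ge m_0$ completes the proof of Eq. (2.10).

**Existence.** Assume $m_0^2\ge0.6\,\Delta_+/|C|$. Consider the rectangle $m_0\le x_e\le m_{\max}$, $b/|C|\le|t|\le1$, with $Ct>0$ and $\sigma$ fixed by Eq. (2.4).

On this rectangle $m_0\le\sigma\le m_{\max}$, so

$$
b\le v_3\le\frac{\Delta_+}{2m_0^2}\le\frac{|C|}{1.2},
$$

and Eq. (A.1) holds. Also $m_{\max}^2\le1.3\,m_0^2$ and $b\ge\Delta_-/4m_{\max}^2$, so $v_3\le2.7\,b$. Consequently $|\epsilon_i|\le9.3\,b^2<15.4\,b^2\le\omega$.

Define

$$
G_1=\sum_ip_ig_i\,\frac{\omega-\epsilon_i}{1+\omega},\qquad G_2=(1-p)(Ct-v_3)+p\,\ell_3g_3 .
$$

Both functions are continuous up to $|t|=1$. On the four edges they behave as follows.

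- At $\xi=u_3$, one $g_i$ vanishes and two are positive, so $G_1>0$.
- At $\xi=u_-$, one $g_i$ vanishes and two are negative, so $G_1<0$.
- At $|t|=b/|C|$, we have $G_2\le0$.
- At $|t|=1$, we have $G_2\ge[0.2(1-p)-2.104\,p]\,v_3>0$.

The Poincaré–Miranda theorem [21] states that two continuous functions on a rectangle have a common zero if one changes sign between one pair of opposite edges and the other between the other pair. Thus $G_1=G_2=0$ at some point with $|t|<1$. There $Ct\le1.052\,v_3$, which gives the stated bound on $|t|$.

At this point we define the $a_i$ by Eq. (2.5). They sum to zero, and $a_3=(1-p)C$. The estimate of $q$ above applies and gives $|\cos\delta|<1$. The $a_i$ therefore belong to a unitary mixing matrix with the prescribed angles, and Eq. (2.2) or (2.3) holds.

## Appendix B: Estimates for the hierarchical scenario

In the region (1.1) we have $|q|<0.1451$ and $0.28<p_2<0.316$. For $\alpha=\mu,\tau$, Eq. (1.2) gives

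$$
0<P_{\alpha1}<0.28,\qquad0<P_{\alpha2}<0.5,\qquad P_{\alpha3}>0.4 .
$$

These imply $D^\alpha_{13},D^\alpha_{23}>0$. Furthermore,

$$
D^\tau_{12}=(1-p)\big(s_{23}^2\cos2\theta_{12}+\tfrac q2\big)>0.071,\qquad D^\tau_{13}\le c^2c_{23}^2(1-p)^2 ,
$$

and therefore

$$
\frac{D^\tau_{12}}{D^\tau_{13}}\ge\tan\theta_{23}\big[(1-\tan^2\theta_{12})\tan\theta_{23}-2s_{13}\tan\theta_{12}\big]>0.186 .
$$

The middle expression is smallest at $s_{23}^2=0.41$, $s_{12}^2=0.322$ and $s_{13}^2=0.0241$. The region is symmetric under $s_{23}\leftrightarrow c_{23}$, so the same bounds hold for $\alpha=\mu$. This proves Eq. (2.8).

Next put $\eta=x_e/x_\mu+x_e/x_\tau$. Equation (2.13) gives $\langle1/x\rangle_3<0.175\,\langle1/x\rangle_2$, and hence

$$
0.0206+0.4\,\eta<0.175\,(0.316+0.5\,\eta).
$$

Thus $\eta<0.112$ and $x_e\langle1/x\rangle_2<0.372$.

Since $D^\alpha_{12}>P_{\alpha1}/4$, Eq. (2.7) and $\langle F_1\rangle_1=0$ give

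$$
\Delta m_{21}^2\,\langle1/x\rangle_2\ge\frac{m_1^2-x_e^2}{4x_e},\qquad\text{so that}\qquad m_1^2-x_e^2<115\ \mathrm{meV}^2 .\tag{B.1}
$$

At most one $x_\alpha$ exceeds $m_3$, so $x_e<0.112\,m_3$. With Eq. (B.1) this gives $m_1<12.3$ meV, $m_2<15.1$ meV and $m_3<52.5$ meV. The product condition then yields

$$
x_e^3=m_1m_2m_3\,\frac{x_e^2}{x_\mu x_\tau}\le m_1m_2m_3\,\frac{\eta^2}4<31\ \mathrm{meV}^3 .
$$

Hence $m_{\beta\beta}\le x_e<3.2$ meV. A second use of Eq. (B.1) gives $m_1<12$ meV, which proves Eq. (2.14).
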